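\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}
\newcommand\Xb{{\overline{X}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{thm}

\title[Topology and genus of Horikawa varieties]
{On the topology and the geometric genus of Horikawa varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal $n$-fold of general type with generically finite canonical map
satisfies $K^n\ge 2(p_g-n)$, and is called a Horikawa variety when equality
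holds. Bangere, Chen and Gallego proved that these varieties are regular and
simply connected, and pluriregular if the canonical image $Y$ is smooth. We
give short proofs of these theorems, with no hypothesis on $Y$, and of their
theorem on projective normality. Simple connectedness follows by lifting the
canonical involution to the universal cover of a surface section. The same
authors state that $p_g\le n+4$ if $Y$ is singular. We show that this is false
for every $n\ge 3$, that it is true if $K_Y$ is $\QQ$-Cartier, and that for
every singular $Y$ the genus is still bounded in terms of $n$. Our arguments
also apply to hyperelliptic subcanonical polarized varieties.
\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces of general type obey Noether's inequality $K^2\ge 2p_g-4$.
Horikawa \cite{Horikawa} described those attaining equality as double covers
of surfaces of minimal degree. He found that they are simply connected, and
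that $p_g\le 6$ when the surface covered is a cone. Fujita \cite{Fujita} and
Kobayashi \cite{Kobayashi} took up the subject in higher dimension (see also
\cite{Supino} for threefolds), and Bangere, Chen and Gallego \cite{BCG}
introduced the following name.

\begin{defn}
A \emph{Horikawa variety} is a projective variety $X$ of dimension $n\ge2$,
with canonical singularities and $K_X$ nef, whose canonical map is generically
finite and which satisfies $K_X^n=2(p_g(X)-n)$.
\end{defn}

Like \cite{BCG}, we start from Kobayashi's theorem
\cite[Propositions 2.2, 2.5]{Kobayashi}: on such a variety $K_X$ is Cartier,
and $|K_X|$ is free and defines a morphism of degree $2$ onto a variety $Y$ of
minimal degree.

Four theorems are singled out in \cite{BCG}, and are combined and generalized
in its Theorem 5.4. They say that $X$ is regular (Theorem 2.6), that
$p_g(X)\le n+4$ if $Y$ is singular (Theorem 2.7), that $X$ is pluriregular if
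$Y$ is smooth (Theorem 2.12), and that $X$ is simply connected (Theorem 3.3).
We give simpler proofs of the first, third and fourth at full strength.
\emph{The second is false as stated}, so for it we give counterexamples and
prove a corrected version. No result of \cite{BCG} is used.

\medskip

In Section 2 we compute the direct image of $\OO_X$ on $Y$ itself. Regularity
and pluriregularity then follow from Serre duality, whether or not $Y$ is
smooth (Theorem~\ref{pluri}). This replaces the case analysis of surface
sections and their discrepancies in \cite{BCG}. We then construct Horikawa
varieties with $Y$ singular and $p_g=5n-4$ (Example~\ref{example}), and show
that boundedness holds with a larger constant (Theorem~\ref{bound}). The
closest earlier work here is the classification of hyperelliptic Fano
threefolds by Przyjalkowski, Cheltsov and Shramov \cite{PCS}. They also bound a
scroll by means of the singularities forced on the branch divisor, and their
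list contains the Fano counterpart of our three-dimensional example.

\medskip

In Section 3 we prove simple connectedness (Theorem~\ref{topology}). Fujita
\cite[Corollary 5.17]{Fujita} treated covers of smooth scrolls with connected
branch divisor. The general proof in \cite{BCG} first handles smooth branch
curves by results of Nori \cite{Nori}. It reaches the other cases by deforming
the cover, resolving the total space of the deformation and applying a theorem
of Takayama, and for cones it also needs the discrepancy analysis mentioned
above. We keep two ideas from that proof: cutting down to a surface, and
deleting the negative section of a Hirzebruch surface. The rest is replaced by
one lemma on covering spaces and a second use of the Lefschetz theorem. Neither
is affected by the singularities of the branch curve. The lemma is in the
spirit of Armstrong's theorem on orbit spaces \cite{Armstrong}. Using the
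connectedness of the preimage of a positive divisor in a covering is also a
classical device; see \cite[\S8]{FL}, \cite{Nori} and, for abelian covers with
ample branch divisors, \cite{PT}.

\medskip

In Section 4 we read off the theorem on projective normality
\cite[Theorem 4.6]{BCG} from the same direct image formula. In Section 5 we
record what our proofs give for hyperelliptic subcanonical varieties.

\section{Cohomology and geometric genus of Horikawa varieties}

\begin{convention}
Varieties are irreducible and defined over $\CC$. Fundamental groups are taken
in the classical topology.
\end{convention}

We carry along an integer $s$, so that no proof has to be repeated in
Section~5.

\begin{notation}\label{setup}
Throughout, $\Xb$ is a projective variety of dimension $n\ge2$ with canonical
singularities, and
\[
 \phi\colon \Xb\longrightarrow Y\subset\PP^N
\]
is a finite morphism of degree $2$ onto a variety of minimal degree $d=N-n+1$,
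such that $\omega_\Xb\cong\phi^*\OO_Y(s)$. We write $B$ for the reduced branch
divisor, and $H$ for the hyperplane class and its pullbacks.

If $X$ is a Horikawa variety, we take $X\to\Xb\to Y$ to be the Stein
factorization of its canonical morphism. Since $K_X\sim H$, the birational
morphism $X\to\Xb$ is crepant and $\Xb$ is the canonical model of $X$. The
conditions above then hold with $s=1$, and $p_g(X)=n+d$.
\end{notation}

By the theorem of del Pezzo and Bertini (see \cite{EH}), $Y$ is $\PP^n$, a
quadric, the Veronese surface or a cone over it, or a possibly singular
rational normal scroll. Each of these is normal and arithmetically
Cohen--Macaulay, and has a coordinate chart isomorphic to $\mathbb A^n$.

\begin{prop}\label{structure}
We have $\phi_*\OO_\Xb\cong\OO_Y\oplus\omega_Y(-s)$ and $B\sim 2(sH-K_Y)$. The
pair $(Y,\frac12B)$ is Kawamata log terminal (klt).
\end{prop}

\begin{proof}
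The trace splits $\phi_*\OO_\Xb$ as $\OO_Y\oplus M$, with $M$ reflexive of rank
one. Over the smooth locus of $Y$ the sheaf $M$ is invertible, and the double
cover formulas give $\OO(B)\cong M^{-2}$ and
$\omega_\Xb\cong\phi^*(\omega_Y\otimes M^{-1})$. There
$\omega_Y(-s)\otimes M^{-1}$ has trivial pullback, so, taking norms, it has
trivial square. But $\operatorname{Cl}Y$ is freely generated by the prime
divisors outside the chart $\mathbb A^n$, because $\mathbb A^n$ has trivial
class group and only constant units. Hence $M\cong\omega_Y(-s)$, which gives
the first two claims. The last follows from $K_\Xb=\phi^*(K_Y+\frac12B)$, since
a pair is klt if and only if its crepant pullback by a finite morphism is
\cite[Proposition 5.20]{KM}.
\end{proof}

\begin{thm}\label{pluri}
We have $H^i(\OO_\Xb(jH))=0$ for $0<i<n$ and all $j\in\mathbb Z$. In particular
every Horikawa variety $X$ is pluriregular, that is, $H^i(\OO_X)=0$ for
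$0<i<n$.
\end{thm}

\begin{proof}
By Proposition~\ref{structure} and Serre duality,
\[
 H^i(\OO_\Xb(jH))\cong H^i(\OO_Y(j))\oplus H^{n-i}(\OO_Y(s-j))^*.
\]
Both summands vanish because $Y$ is arithmetically Cohen--Macaulay. Canonical
singularities are rational, so $H^i(\OO_X)=H^i(\OO_\Xb)$.
\end{proof}

\begin{rem}
The second part of \cite[Theorem 2.12]{BCG} follows as well. Let $X$ be a
Horikawa variety with $Y$ a smooth scroll, and let $G$ be a general fiber of
$X\to\PP^1$. Then $G$ has canonical singularities, $K_G\sim H$, and the direct
image of $\OO_G$ on $\PP^{n-1}$ is $\OO\oplus\OO(-n-1)$. So $G$ is connected,
$p_g(G)=n$ and $K_G^{n-1}=2$. It is therefore a Horikawa variety, or a curve of
genus $2$ if $n=2$.
\end{rem}

We turn to the geometric genus, beginning with the counterexample.

\begin{example}\label{example}
Let $n\ge3$ and $s\ge-1$. Let $F$ and $G$ be the hyperplane classes of the two
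factors of $V=\PP^1\times\PP^{n-2}$, and let $Y$ be the cone over $V$ embedded
by $|4F+G|$. The blowup $W$ of the vertex is a $\PP^1$-bundle over $V$. If $E$
is the exceptional divisor, then
\[
 H\sim E+4F+G,\qquad K_W\sim-H-E-2F-(n-1)G.
\]
We have $h^0(W,H)=1+5(n-1)=5n-4$ and $H^n=4(n-1)$, so $Y$ is a singular variety
of minimal degree. Put $L=sH-K_W$. The class
\[
 2L-E\sim(2s+3)H+(2n-3)G
\]
is free, so a general member $D$ is smooth and transverse to $E$. Let
$\pi\colon X\to W$ be the double cover branched along $E+D\in|2L|$. Its
singularities have local equation $z^2=uv$, so they are canonical. Moreover
$K_X\sim\pi^*(K_W+L)\sim sH$.

The class $H-L$ on $W$ has no sections. Indeed, it has negative degree on the
fibers of $W\to V$ if $s\ge0$, and it equals $2F-(n-2)G$ if $s=-1$. Hence
$h^0(X,H)=5n-4$, and the complete system $|H|$ defines $X\to W\to Y$. For
$s=1$ the divisor $K_X$ is nef and
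\[
 p_g(X)=5n-4,\qquad K_X^n=8(n-1)=2(p_g(X)-n).
\]
Thus $X$ is a Horikawa variety with singular canonical image and $p_g(X)>n+4$.
For $n=3$ its invariants are $p_g=11$ and $K^3=16$.
\end{example}

\begin{rem}
The proof of \cite[Theorem 2.7]{BCG} cuts $Y$ by $n-2$ hyperplanes through a
point of its vertex. It then infers from \cite[Proposition 5.20]{KM} that the
double cover of the resulting cone is log terminal because the cone is. That
inference needs the cone \emph{together with half the branch curve} to be klt,
and this property can be lost on a special section.
\end{rem}

\begin{thm}\label{bound}
Suppose that $Y$ is singular.
\begin{enumerate}
\item If $K_Y$ is $\QQ$-Cartier, then $d\le4$.
\item In any case, $d\le\max\{4,\ 2+2(2n+2s)^{n-1}\}$.
\end{enumerate}
Hence a Horikawa variety with singular canonical image has
\[
 p_g\le n+2+2(2n+2)^{n-1},
\]
and has $p_g\le n+4$ if $K_Y$ is $\QQ$-Cartier, as it always is when $n=2$.
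\end{thm}

\begin{proof}
Assume $d\ge5$. Then $Y$ is a singular scroll, with resolution
\[
 \rho\colon P=\PP\bigl(\OO_{\PP^1}\oplus\OO_{\PP^1}(a_1)\oplus\dots\oplus
 \OO_{\PP^1}(a_{n-1})\bigr)\longrightarrow Y,
\]
where $a_i\ge0$ and $\sum a_i=d$. If $F$ is a fiber of $P\to\PP^1$, then
$K_P\sim-nH+(d-2)F$. The curves $\Gamma$ contracted by $\rho$ satisfy
$H\cdot\Gamma=0$ and $F\cdot\Gamma=1$. Define $B_P$ by
$2K_P+B_P=\rho^*(2K_Y+B)$. By Proposition~\ref{structure}, $B_P$ has integer
coefficients, all at most $1$, and
\[
 B_P\sim mH-(2d-4)F,\qquad m=2n+2s.
\]

If only one $a_i$ is nonzero, the curves $\Gamma$ sweep out a divisor
$E\sim H-dF$. Write $B_P=B'+cE$, with $B'$ the strict transform of $B$. A
general $\Gamma$ gives $0\le B'\cdot\Gamma=cd-(2d-4)\le4-d$, a contradiction.
So at least two $a_i$ are nonzero, and $\rho$ contracts no divisor. As
$K_P\cdot\Gamma=d-2\ne0$, the divisor $K_Y$ is not $\QQ$-Cartier. This proves
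(1).

Now $B_P$ is effective and $(P,\frac12B_P)$ is klt. Take the standard chart of
$P$ with coordinates $t,x_1,\dots,x_{n-1}$, in which the fiber coordinate of
the first summand is $1$. There $B_P$ has an equation
$\sum_{I\in\mathcal I}f_I(t)x^I$, where $|I|\le m$ and $f_I$ is a nonzero
section of $\OO_{\PP^1}(a\cdot I-2d+4)$. Here $a=(a_1,\dots,a_{n-1})$, and
$|\cdot|$ is the sum of the entries. Thus $a/(2d-4)$ lies in the polyhedron
\[
 Q=\{w\in\mathbb R_{\ge0}^{n-1}: w\cdot I\ge1\text{ for all }I\in\mathcal I\}.
\]
For primitive $w\in\mathbb Z^{n-1}_{\ge0}$, the monomial valuation giving $x_i$
the weight $w_i$ has log discrepancy $|w|-\frac12\min_{I}w\cdot I$, and this
is positive. By homogeneity, $2|w|>1$ at every rational point of $Q$.

Let $v$ be a vertex of $Q$ at which $|w|$ is smallest. It solves $n-1$
independent equations of the form $w_i=0$ or $w\cdot I=1$. Let $\Delta$ be the
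absolute value of their determinant. Then $\Delta v$ is integral by Cramer's
rule, and $\Delta\le m^{n-1}$ by Hadamard's inequality. Therefore
\[
 1+\frac1\Delta\le2|v|\le\frac{2|a|}{2d-4}=1+\frac2{d-2},
\]
and $d\le2+2m^{n-1}$.
\end{proof}

We do not claim that the constant in (2) is sharp.

\section{The fundamental group of a Horikawa variety}

We use three standard facts.
\begin{enumerate}
\item[(a)] If $U$ is a nonempty Zariski open subset of a normal variety $V$,
then $\pi_1(U)\to\pi_1(V)$ is onto \cite[\S0]{FL}.
\item[(b)] (Bertini--Lefschetz \cite[\S2]{FL}.) Let $V$ be a normal projective
variety, $g\colon V\to\PP^r$ a morphism, and $\Lambda$ any linear subspace of
codimension less than $\dim g(V)$. Then $g^{-1}(\Lambda)$ is connected and
$\pi_1(g^{-1}(\Lambda))\to\pi_1(V)$ is onto.
\item[(c)] Resolving the Du Val singularities of a surface does not change its
fundamental group (see, for instance, \cite[Theorem 7.8]{Kollar}).
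\end{enumerate}

\begin{lem}\label{involution}
Let $p\colon S\to T$ be a finite morphism of degree $2$ between normal
varieties, with involution $\sigma$. Let $T^\circ\subset T$ be a nonempty,
simply connected Zariski open set. Suppose that $R\subset S$ is a nonempty,
connected, closed algebraic subset such that
\begin{enumerate}
\item $\sigma$ fixes $R$ pointwise, and every fixed point of $\sigma$ over
$T^\circ$ is in $R$;
\item $\pi_1(R)\to\pi_1(S)$ is onto.
\end{enumerate}
Then $S$ is simply connected.
\end{lem}

\begin{proof}
Let $u\colon\widetilde S\to S$ be the universal cover. By (2),
$\widetilde R=u^{-1}(R)$ is connected. Choose a lift $\tau$ of $\sigma$ fixing
one point of $\widetilde R$. By uniqueness of lifts, $\tau^2$ is the identity
and $\tau$ fixes every point of $\widetilde R$. Put $S^\circ=p^{-1}(T^\circ)$.
We claim that
\begin{equation}\label{descent}
 u^{-1}(S^\circ)/\tau\longrightarrow S^\circ/\sigma=T^\circ
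\end{equation}
is a covering space with as many sheets as $u$.

Let $x\in S^\circ$, and let $U$ be a small connected, evenly covered
neighborhood of $x$. If $\sigma x\ne x$, take $U$ disjoint from $\sigma U$.
Then $\tau$ identifies the sheets over $U$ with those over $\sigma U$, and each
pair gives one copy of $p(U)$. If $\sigma x=x$, take $U$ stable under $\sigma$.
By (1) we have $x\in R$, so $\tau$ fixes every point over $x$ and preserves
every sheet over $U$. Each sheet then gives one copy of $U/\sigma=p(U)$. This
proves the claim.

By (a), $u^{-1}(S^\circ)$ is connected. Since $T^\circ$ is simply connected,
\eqref{descent} has one sheet, and so does $u$.
\end{proof}

\begin{thm}\label{topology}
Every normal projective variety $X$ birational to $\Xb$ is simply connected.
In particular, Horikawa varieties are simply connected.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to a surface.} Let $\widehat X$ be a common resolution
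of $X$ and $\Xb$. Let $T$ be the section of $Y$ by $n-2$ general hyperplanes,
and let $S\subset\Xb$ and $\widehat S\subset\widehat X$ be its preimages. By
Bertini's theorem (see \cite[Lemma 5.17]{KM}), $T$ is a surface of minimal
degree, $S$ has Du Val singularities, and $\widehat S\to S$ is a resolution. By
(c), (b) and (a) respectively,
\[
 \pi_1(S)\cong\pi_1(\widehat S)\twoheadrightarrow\pi_1(\widehat X)
 \twoheadrightarrow\pi_1(X).
\]
So it is enough to treat $S$. By adjunction $K_S\sim kH$ with $k=s+n-2$. If
$k<0$, which never happens for a Horikawa variety, $S$ is a del Pezzo surface,
so $\widehat S$ is rational and we are done. Let $k\ge0$. By
Proposition~\ref{structure}, the branch curve of $p\colon S\to T$ is
$B_T\sim2(kH-K_T)$.

\smallskip
\emph{Step 2: the surface.} Let $Z$ be the vertex if $T$ is a singular cone,
the negative section if $T\cong\mathbb F_e$ with $e>0$, and empty otherwise.
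Then $T^\circ=T\smallsetminus Z$ is $\PP^2$, $\PP^1\times\PP^1$ or a line
bundle over $\PP^1$, so it is smooth and simply connected. Let $C$ be the union
of the components of $B_T$ other than $Z$, and let $R=p^{-1}(C)$. Since
$T^\circ$ is smooth, $R$ satisfies condition (1) of Lemma~\ref{involution}.

Some multiple of $C$ is free and big. Indeed, if $T$ is $\PP^2$,
$\PP^1\times\PP^1$ or a cone, then $-K_T$ is ample, and so is $C=B_T$. If
$T\cong\mathbb F_e$ with $e>0$ and fiber $f$, then
\[
 C\sim(C\cdot f)(Z+ef)+(C\cdot Z)f.
\]
Here $C\cdot f\ge B_T\cdot f-1\ge3$ and $C\cdot Z\ge0$, while $Z+ef$ is free
and big and $f$ is free.

Hence $R$ is the preimage of a hyperplane under a morphism $S\to\PP^r$ with
two-dimensional image. By (b) it is connected and satisfies condition (2), and
Lemma~\ref{involution} applies.
\end{proof}

\section{Pluricanonical maps and projective normality}

\begin{thm}
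Let $X$ be a Horikawa variety of dimension $n$. Put $m_0=n+2$ if $p_g(X)=n+1$,
and $m_0=n+1$ otherwise. For $1\le m<m_0$ the $m$-canonical map is not
birational. For $m\ge m_0$ it embeds $\Xb$ as a projectively normal variety.
\end{thm}

\begin{proof}
Let $C$ be the homogeneous coordinate ring of $Y$, and let
$\Omega=\bigoplus_jH^0(\omega_Y(j))$ be its canonical module. By
Proposition~\ref{structure}, the canonical ring of $X$ is
$\mathcal R=C\oplus\Omega(-1)$ as a $C$-module.

Let $C'$ be the quotient of $C$ by a regular sequence of $n+1$ linear forms. It
has length $d$ and $\dim C'_1=d-1$, so $C'=\CC\oplus C'_1$. Its graded dual is
therefore generated in degree $-1$ if $d\ge2$, and in degree $0$ if $d=1$. Now
$\Omega\otimes_CC'\cong\operatorname{Hom}_\CC(C',\CC)(-n-1)$ (see
\cite[\S3.6]{BH}). By Nakayama's lemma, $\Omega(-1)$ is generated by its
elements of degree $m_0$.

For $m<m_0$ we get $\mathcal R_m=C_m$, so the $m$-canonical map factors through
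$\phi$. For $m\ge m_0$ we get $C_j\mathcal R_m=\mathcal R_{m+j}$ for all
$j\ge0$. Then $\mathcal R_m$ generates $\bigoplus_r\mathcal R_{rm}$, the
section ring of the ample divisor $mK_\Xb$, as required.
\end{proof}

\section{Hyperelliptic subcanonical varieties}

\begin{defn}
Let $A$ be an ample, globally generated line bundle on a projective variety
$X$. Following \cite{Fujita} and \cite{BCG}, call $(X,A)$ \emph{hyperelliptic}
if $|A|$ defines a morphism of degree $2$ onto a variety $Y$ of minimal degree,
and \emph{$s$-subcanonical} if $\omega_X\cong A^{\otimes s}$.
\end{defn}

\begin{thm}
Let $(X,A)$ be hyperelliptic and $s$-subcanonical, of dimension $n\ge2$ and
with canonical singularities. Then $X$ is pluriregular and simply connected. If
$Y$ is singular, then
\[
 h^0(A)\le n+\max\{4,\ 2+2(2n+2s)^{n-1}\},
\]
and $h^0(A)\le n+4$ if moreover $K_Y$ is $\QQ$-Cartier.
\end{thm}

\begin{proof}
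The morphism $X\to Y$ is as in Notation~\ref{setup}, and $h^0(A)=n+d$. Apply
Theorems~\ref{pluri}, \ref{topology} and \ref{bound}.
\end{proof}

\begin{rem}
This gives all of \cite[Theorem 5.4]{BCG} except the bound $h^0(A)\le n+4$ for
arbitrary singular $Y$. That bound fails for all $n\ge3$ and $s\ge-1$, as the
Stein factorization of $X\to Y$ in Example~\ref{example} shows. In particular
it fails for Calabi--Yau varieties. For $n=3$ and $s=-1$ the example belongs to
the family $H_{23}$ of \cite[Theorem 1.5]{PCS}, and the family $H_{47}$ there
has $Y$ singular and $h^0(A)=23$.
\end{rem}

\begin{thebibliography}{BCG}

\bibitem[Ar]{Armstrong} M. A. Armstrong, \emph{The fundamental group of the
orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64}
(1968), 299--301.

\bibitem[BCG]{BCG} P. Bangere, J. A. Chen and F. J. Gallego, \emph{On higher
dimensional extremal varieties of general type}, J. Math. Soc. Japan
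\textbf{75} (2023), doi:10.2969/jmsj/88668866. Statement numbers and comments
on proofs refer to the preprint arXiv:2101.03411. The bound $n+4$ also appears
in the abstract of the journal version.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
Cambridge University Press, 1993.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal
degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part 1
(1987), 3--13.

\bibitem[Fu]{Fujita} T. Fujita, \emph{On hyperelliptic polarized varieties},
T\^ohoku Math. J. \textbf{35} (1983), 1--44.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its
applications in algebraic geometry}, Lecture Notes in Math. \textbf{862},
Springer, 1981, 26--92.

\bibitem[Ho]{Horikawa} E. Horikawa, \emph{Algebraic surfaces of general type
with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976), 357--387.

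\bibitem[Kb]{Kobayashi} M. Kobayashi, \emph{On Noether's inequality for
threefolds}, J. Math. Soc. Japan \textbf{44} (1992), 145--156.

\bibitem[Ko]{Kollar} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of
algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[No]{Nori} M. V. Nori, \emph{Zariski's conjecture and related
problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem[PT]{PT} R. Pardini and F. Tovena, \emph{On the fundamental group of an
abelian cover}, Internat. J. Math. \textbf{6} (1995), 767--789.

\bibitem[PCS]{PCS} V. V. Przyjalkowski, I. A. Cheltsov and K. A. Shramov,
\emph{Hyperelliptic and trigonal Fano threefolds}, Izv. Math. \textbf{69}
(2005), 365--421; arXiv:math/0406143.

\bibitem[Su]{Supino} P. Supino, \emph{On threefolds with $K^3=2p_g-6$}, Kodai
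Math. J. \textbf{27} (2004), 7--29.

\end{thebibliography}

\end{document}
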